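\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Poi}{\mathrm{Poi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{The frog model with Poisson initial configuration:\\
Exact speed and stationary law of the front on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the speed of the frog model on the integer line when the numbers of sleeping frogs are independent Poisson variables with mean $\lambda$. The speed is $\tanh(\lambda/2)$ in discrete time and $\lambda/2$ for continuous-time walks of rate $1$. We show that the configuration seen from the front converges to an explicit product measure. In continuous time the product form is exact at every stage of the growth, which gives a closed formula for the expected cover time of a cycle. We also obtain the sharp low-density asymptotics of the time constant for Bernoulli configurations, and we identify the speed and the invariant measure of the reactive exclusion process of Jara, Moreno and Ram\'irez.
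\end{abstract}

\section{Introduction}

We study how fast activity spreads through a population of resting particles on $\Z$. Every site initially holds a random number of sleeping particles, called \emph{frogs}, and the frogs at the origin are active. Active frogs perform independent simple symmetric random walks and wake all frogs on the sites they visit. This is the \emph{frog model}, known in the physics literature as the reaction $X+Y\to2X$ with immobile $Y$ particles. The rightmost visited site, called the \emph{front}, is known to move at a deterministic speed. Our aim is to find the value of this speed.

The model first appeared in work of Telcs and Wormald (1999, \cite{TW}). In \cite{AMP}, Alves, Machado and Popov proved a shape theorem on $\Z^d$ for one frog per site in discrete time, and together with Ravishankar they extended it in \cite{AMPR} to i.i.d.\ initial configurations. Ram\'irez and Sidoravicius treated continuous time in \cite{RS}.

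Much more is known in dimension one. For a fixed number of frogs per site, Comets, Quastel and Ram\'irez \cite{CQR} proved a central limit theorem for the front and the convergence of the configuration seen from it. Large deviations were studied by B\'erard and Ram\'irez \cite{BR10} and by Can, Kubota and Nakajima \cite{CKN1}. Jara, Moreno and Ram\'irez \cite{JMR} proved limit theorems for frogs that obey an exclusion rule. With a Poisson initial configuration, the continuous-time model is the Kesten--Sidoravicius infection model with immobile healthy particles; see \cite{BR16}.

In these works the speed arises as a subadditive limit or as a ratio of expectations attached to a renewal time, and its value is left open. Johnson and Junge \cite{JJ} compared the speeds of different initial laws. For Bernoulli configurations in dimension $d\ge2$, Can, Kubota and Nakajima \cite{CKN2} proved Lipschitz estimates in the density, and Fukushima and Kubota \cite{FK} recently determined the time constant at low density up to constant factors. The only explicit value known to us is the maximal speed, which occurs in discrete time for extremely heavy-tailed numbers of frogs \cite[Theorem 1.2]{AMPR}.

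One-dimensional $X+Y\to2X$ fronts have also been studied by simulation and by approximate closure schemes, mostly with both species mobile; see Mai, Sokolov, Kuzovkov and Blumen \cite{MSKB} and Kumar and Tripathy \cite{KT}. For such a model, Warren, Somfai and Sander \cite{WSS} predicted that the speed at low concentration is half the concentration. The closest exact solution we know is that of ben-Avraham \cite{bA} for the reversible reaction $A+A\rightleftharpoons A$, where the particles behind the leading one are in equilibrium.

We show that the irreversible frog model can be solved in a similar sense when the initial configuration is Poisson. Suppose that the frogs behind the front are in equilibrium, apart from the one that has just moved the front. Then the same is true when the front next moves, because the waiting time is a return time of a stationary system of reflected walks. Its mean is given by the principle behind Kac's formula \cite{Kac}. The frogs on the new site extend the equilibrium by one site, so the argument repeats. We verify this by direct computation.

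To pass from the stationary system to the original one, we use that frogs born far behind the front eventually stop influencing it. This is the basis of the renewal structure in \cite{CQR}. In a frog model with immune hosts, Franck and Pokalyuk \cite{FP} combined such a structure with Kolmogorov's zero--one law to extend a law of large numbers beyond a special starting situation, and we use the zero--one law for the same purpose. For independent frogs our formulas need the Poisson law. For one frog per site we obtain only a lower bound on the speed, and we make no claim about mobile healthy particles.

In Section \ref{sec:main} we describe the model, state the results and outline the proofs. Section \ref{sec:aux} introduces the stationary front and proves the auxiliary results, from which the theorems are deduced in Section \ref{sec:proofs}. Section \ref{sec:construction} contains the construction of the infinite systems that we use.

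\section{Informal description of the model and main results}\label{sec:main}

\subsection{The frog model with random initial configuration}

Let $(\eta(x))_{x\in\Z}$ be i.i.d.\ with values in $\N_0$. Place $\eta(x)$ frogs on each site $x$ and one additional frog on the origin. At time $0$ exactly the frogs at the origin are active. We treat two versions together. In \emph{discrete time} every active frog makes one step of a simple symmetric random walk per unit of time. In \emph{continuous time} it makes these steps at total rate $1$.

Let $H_x$ be the first time at which an active frog visits $x$. At this time the frogs born at $x$ become active. The front is
\[
r_t:=\sup\{x\in\Z:H_x\le t\}.
\]
For $n\ge1$ we define the \emph{arrival configuration} $\xi_n$ on $\Z_-:=\{0,-1,-2,\dots\}$ by letting $\xi_n(x)$ be the number of active frogs born to the left of $n$ that are at $n+x$ at time $H_n$.

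\subsection{Main results on the speed and the law of the front}

\subsubsection{Poisson configurations}

In this subsection $\eta(x)\sim\Poi(\lambda)$ with $\lambda>0$. We set
\[
v(\lambda):=\begin{cases}\tanh(\lambda/2)&\text{in discrete time},\\ \lambda/2&\text{in continuous time}.\end{cases}
\]

\begin{theorem}\label{thm:speed}
Almost surely,
\[
\lim_{t\to\infty}\frac{r_t}{t}=v(\lambda)\qquad\text{and}\qquad\lim_{n\to\infty}\frac{H_n}{n}=\frac1{v(\lambda)}.
\]
\end{theorem}

The formula comes from the following law for the arrival configuration.

\begin{definition}\label{def:nu}
Let $\nu$ be the product measure on $\N_0^{\Z_-}$ with the following marginals.
\begin{itemize}
\item In continuous time there is exactly one frog at $0$, and there are $\Poi(\lambda)$ frogs on each $x\le-1$.
\item In discrete time the number of frogs at $0$ is $\Poi(\lambda)$ conditioned to be positive, there are $\Poi(2\lambda)$ frogs on each of $-2,-4,\dots$, and the odd sites are empty.
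\end{itemize}
\end{definition}

\begin{theorem}\label{thm:law}
For every $k\ge0$, the law of $(\xi_n(x))_{-k\le x\le0}$ converges in total variation, as $n\to\infty$, to the corresponding marginal of $\nu$.
\end{theorem}

\begin{proof}[Sketch of the proofs of Theorems \ref{thm:speed} and \ref{thm:law}]
We replace the frogs on the left by an active cloud with law $\nu$. By Lemmas \ref{lem:exit} and \ref{lem:discrete}, the next arrival configuration again has law $\nu$, and the mean waiting time is $1/v(\lambda)$. So the waiting times are stationary and obey the ergodic theorem. By Lemma \ref{lem:bounded}, changing the frogs on the left changes the hitting times by a bounded amount. Hence the limit is deterministic and is shared by the original model. Lemma \ref{lem:cut} provides a site beyond which the two fronts make the same moves, and this gives Theorem \ref{thm:law}. Complete proofs are in Section \ref{sec:proofs}.
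\renewcommand{\qedsymbol}{}
\end{proof}

\begin{remark}
The proofs of both theorems apply without change if the frogs on $\Z_-$ are replaced by any configuration that is independent of the walks and of the other sites, has bounded means, and contains an active frog at time $0$. For walks of total rate $2$, as in \cite{CQR}, the speed is $\lambda$.
\end{remark}

In continuous time no limit is needed to see the product form. Let $\theta_k$ be the first time at which $k$ sites have been visited. Let $\zeta_t$ list the numbers of frogs on the visited sites at time $t$, from left to right, and put $\pi_k:=\Poi(\lambda)^{\otimes k}$.

\begin{theorem}\label{thm:finite}
In continuous time the following holds for all $k,n\ge1$.
\begin{itemize}
\item[(a)] $\zeta_{\theta_k}$ is distributed as a sample of $\pi_k$ with one frog added at an independent, uniformly chosen endpoint.
\item[(b)] For every nonzero $\zeta\in\N_0^k$, the expected total time during which $\zeta_t=\zeta$ is $\pi_k(\zeta)/\lambda$.
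\item[(c)] We have
\[
\E[\theta_n]=\frac1\lambda\sum_{k=1}^{n-1}\bigl(1-\e^{-\lambda k}\bigr).
\]
For $n\ge3$ this is also the expected time that the frog model needs to visit all vertices of the cycle of length $n$.
\end{itemize}
\end{theorem}

As $\lambda\downarrow0$, the expression in (c) tends to $n(n-1)/2$, the classical cover time of the cycle by a single walk.

\subsubsection{Other configurations and frogs with exclusion}

The exact values give explicit bounds for other laws through the generating function order of Johnson and Junge \cite{JJ}.

\begin{theorem}\label{thm:general}
Let $f(z):=\E[z^{\eta(0)}]$, and let $\lambda,\varepsilon>0$.
\begin{itemize}
\item[(a)] If $f(z)\le\e^{\lambda(z-1)}$ on $[0,1]$, then $\Prob(r_t\ge(v(\lambda)-\varepsilon)t)\to1$ as $t\to\infty$.
\item[(b)] If $f(z)\ge\e^{\lambda(z-1)}$ on $[0,1]$, then $\Prob(r_t\le(v(\lambda)+\varepsilon)t)\to1$ as $t\to\infty$.
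\end{itemize}
The inequality in (a) holds with $\lambda=\Prob(\eta(0)\ge1)$. If $m:=\E[\eta(0)]<1$, the inequality in (b) holds with $\lambda=-\log(1-m)$.
\end{theorem}

For example, the discrete-time model with one frog per site has speed at least $\tanh(1/2)>0.46$. At low density the two bounds meet.

\begin{corollary}\label{cor:bernoulli}
In discrete time, let $\eta(0)$ be Bernoulli with parameter $p\in(0,1)$. Then the time constant $\mu_p:=\lim_n H_n/n$ satisfies
\[
\frac2p-1\le\mu_p\le\frac2p+\frac p6.
\]
\end{corollary}

Finally, consider the process of \cite{JMR}. The sites $x\ge1$ initially hold independent Bernoulli($\rho$) numbers of immobile $Y$ particles, where $\rho\in(0,1)$. On $(-\infty,r_t]$ the $X$ particles perform symmetric exclusion with rate $1$ per edge. An $X$ particle at $r_t$ jumps to $r_t+1$ at rate $1$. If it finds a $Y$ particle there, the two exchange places and the $Y$ particle becomes an $X$ particle.\footnote{We follow the description in the text of \cite{JMR}, which is the dynamics analysed there through a zero-range process. The last term of the generator displayed there omits the move of the jumping particle.} Let $p_t$ be the number of conversions up to time $t$.

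Theorem 1 of \cite{JMR} states that there are constants $v,w>0$ such that $r_t/t\to v$ and $p_t/t\to w$ almost surely, for every initial configuration of $X$ particles in which the front site is occupied. Theorem 2 of \cite{JMR} states that, from every nonempty configuration, the law of the $X$ particles seen from the front converges weakly to one measure $\mu_\infty$. These three objects are not identified there.

\begin{theorem}\label{thm:exclusion}
We have $v=\rho$ and $w=\rho^2$, and $\mu_\infty$ is the Bernoulli($\rho$) product measure on $\{0,1\}^{\Z_-}$.
\end{theorem}

\section{The stationary front and auxiliary passage times}\label{sec:aux}

Except in Lemma \ref{lem:pgf}, we assume in this section that $\eta(x)\sim\Poi(\lambda)$. Each frog carries its own independent walk, which starts at its birthplace and which the frog follows from the moment it wakes. Let $\tau(x,y)$ be the first time at which the walk of some frog born at $x$ visits $y$, with $\tau(x,y)=\infty$ if no frog is born at $x$. Formally, $H_0=0$ and
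\begin{equation}\label{eq:chains}
H_y=\inf\Bigl\{\sum_{j=1}^{l}\tau(x_{j-1},x_j):l\ge1,\ x_0=0,\ x_l=y\Bigr\}.
\end{equation}
Erasing loops, we may take the sites of a chain $x_0,\dots,x_l$ to be distinct. Since the walks move between neighbours, a chain that leads to $n\ge1$ can be stopped the first time one of its walks visits $n$. Therefore
\begin{equation}\label{eq:rec}
H_n=\min\Bigl\{\sigma_n,\ \min_{1\le x<n}\bigl(H_x+\tau(x,n)\bigr)\Bigr\},\qquad\text{where }\ \sigma_n:=\inf_{x\le0}\bigl(H_x+\tau(x,n)\bigr).
\end{equation}

\subsection{Construction and basic properties of the passage times}

In \eqref{eq:rec} the frogs on the left enter only through the sequence $\sigma$. We will replace it by other sequences.

\begin{definition}\label{def:input}
For $1\le x<y$, let $T(x,y)$ be the minimum of $\sum_j\tau(x_{j-1},x_j)$ over increasing chains $x=x_0<\dots<x_l=y$, and set $T(x,x):=0$. An \emph{input at level} $m\ge1$ is a sequence $s=(s_y)_{y\ge m}$ in $[0,\infty)$ with $s_y/y\to\infty$. For $n\ge m$ we set
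\[
H^s_n:=\min_{m\le y\le n}\bigl(s_y+T(y,n)\bigr).
\]
\end{definition}

Equivalently, $H^s$ is the solution of the recursion
\begin{equation}\label{eq:recinput}
H^s_n=\min\Bigl\{s_n,\ \min_{m\le x<n}\bigl(H^s_x+\tau(x,n)\bigr)\Bigr\}.
\end{equation}
In particular, $H^s_n\le H^s_y+T(y,n)$ for $m\le y\le n$. The next lemma supplies the inputs that we need.

\begin{lemma}\label{lem:slow}
Start independent walks from a random configuration on $\Z_-$ that is independent of their increments and has means bounded by some $b<\infty$. Let $s_y$ be the first time at which one of them visits $y$. Then $s_y/y\to\infty$ almost surely.
\end{lemma}

\begin{proof}
In both time settings, Doob's inequality for a walk $Y$ started at $0$ gives
\begin{equation}\label{eq:doob}
\Prob\Bigl(\max_{u\le t}Y_u\ge k\Bigr)\le\exp\bigl(-\vartheta k+t(\cosh\vartheta-1)\bigr),\qquad\vartheta>0.
\end{equation}
Given $C$, choose $\vartheta>0$ with $C(\cosh\vartheta-1)\le\vartheta/2$. Then
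\[
\Prob(s_y\le Cy)\le b\sum_{k\ge y}\e^{-\vartheta k+\vartheta y/2},
\]
which is summable in $y$. The claim follows from the Borel--Cantelli lemma.
\end{proof}

Almost surely, therefore, $\tau(x,y)/y\to\infty$ as $y\to\infty$ for every $x$. From now on we work on this event. The sequence $\sigma$ in \eqref{eq:rec} is almost surely an input at level $1$. Indeed, it is finite because the additional frog is recurrent, and it is bounded below by $\inf_{x\le0}\tau(x,\cdot)$. So $H=H^\sigma$ on $\N$.

The level of an input can be raised. If $s$ is an input at level $m$ and $m'>m$, then
\begin{equation}\label{eq:raise}
s'_y:=\min\Bigl\{s_y,\ \min_{m\le x<m'}\bigl(H^s_x+\tau(x,y)\bigr)\Bigr\},\qquad y\ge m',
\end{equation}
is an input at level $m'$. By \eqref{eq:recinput}, $H^{s'}_n=H^s_n$ for all $n\ge m'$.

\begin{definition}\label{def:stationary}
The \emph{stationary front} is the following frog model. Sample a configuration $\xi^*_0$ with law $\nu$, independently of everything else, and give its frogs independent walks. At time $0$ these frogs and the $\eta(0)$ frogs at the origin are active, and there are no other frogs on $\Z_-$. On the sites $x\ge1$ we use the same sleeping frogs and the same walks as in the original model. We regard the frogs of $\xi^*_0$ as born to the left of $0$. We write $H^*_n$ for the hitting times, with $H^*_0=0$, and $\xi^*_n$ for the arrival configurations.
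\end{definition}

Thus $H^*=H^{\sigma^*}$ on $\N$, where $\sigma^*_y$ is the first time at which an initially active frog visits $y$. This is an input by recurrence and Lemma \ref{lem:slow}.

Let $\mathcal G_x$ be generated by the evolution up to time $H^*_x$ of the frogs born to the left of $x$. We use the following \emph{restart property}, which is verified in Section \ref{sec:construction}. Given $\mathcal G_x$, the evolution after time $H^*_x$, shifted by $-x$, is that of Definition \ref{def:stationary} with $\xi^*_x$ in place of $\xi^*_0$.

\subsection{Auxiliary results}

The central result concerns independent walks that start in equilibrium, with one extra walk placed at the boundary. Let $D$ be $\Z_-$ or $\{1,\dots,k\}$. For $x\in D$ let $\kappa(x)$ be the rate at which a continuous-time walk at $x$ leaves $D$, that is, half the number of neighbours of $x$ outside $D$. Put $K:=\sum_{x\in D}\kappa(x)$. So $K=1/2$ for the half-line and $K=1$ for a finite interval. Let $\pi_D:=\Poi(\lambda)^{\otimes D}$.

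\begin{lemma}\label{lem:exit}
Start independent continuous-time walks from a configuration with law $\pi_D$, together with one extra walk from an independent site with law $\kappa/K$. Let $U$ be the first time at which a walk leaves $D$. Let $\omega_t$ be the configuration at time $t<U$, and let $\hat\omega$ be the configuration at time $U$ of the walks that have not left.
\begin{itemize}
\item[(a)] The law of $\hat\omega$ is $\pi_D$. If $D$ is finite, the side of the exit is uniform and independent of $\hat\omega$.
\item[(b)] For every measurable set $B$ of configurations,
\[
\E\Bigl[\int_0^U\mathbf 1\{\omega_t\in B\}\dd t\Bigr]=\frac{\pi_D(B\setminus\{0\})}{\lambda K}.
\]
In particular, $\E[U]=(1-\e^{-\lambda|D|})/(\lambda K)$, where $\e^{-\infty}=0$.
\end{itemize}
\end{lemma}

In discrete time several frogs can reach a new site together. This is compensated by the fact that all active frogs occupy sites of the same parity.

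\begin{lemma}\label{lem:discrete}
In discrete time, $\xi^*_1$ has law $\nu$ and $\E[H^*_1]=\coth(\lambda/2)$.
\end{lemma}

The next lemma shows that the choice of input does not affect the speed.

\begin{lemma}\label{lem:bounded}
Let $s$ and $s'$ be inputs with $\limsup_nH^s_n/n<\infty$. Then $H^s_n-H^{s'}_n$ is bounded in $n$.
\end{lemma}

Together these lemmas determine the speed for all inputs at once.

\begin{proposition}\label{prop:allinputs}
The sequence $(\xi^*_n,H^*_{n+1}-H^*_n)_{n\ge0}$ is stationary, and $\xi^*_n$ has law $\nu$. Almost surely, $H^s_n/n\to1/v(\lambda)$ for every input $s$.
\end{proposition}

For Theorem \ref{thm:law} we need sites at which the front forgets its past. On $\{\eta(1)\ge1\}$ we have $T(1,\cdot)=H^s$ for the input $s=\tau(1,\cdot)$ at level $2$. By Proposition \ref{prop:allinputs} we can therefore fix $L<\infty$ with
\[
\delta:=\Prob\bigl(T(1,1+j)\le Lj\text{ for all }j\ge1\bigr)>0.
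\]

\begin{definition}\label{def:cut}
Let $c\in\N$. A site $x\ge1$ is a \emph{$c$-cut site} if for all $j\ge1$
\begin{itemize}
\item[(i)] $T(x,x+j)\le Lj$, and
\item[(ii)] in the stationary front, no frog born to the left of $x$ visits $x+j$ by time $H^*_x+Lj+c$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cut}
Almost surely, for every $c\in\N$ there are infinitely many $c$-cut sites.
\end{lemma}

The last lemma is an instance of the comparison principle of \cite{JJ}. We include a short proof that covers both time settings.

\begin{lemma}\label{lem:pgf}
Let $\Prob_f$ and $\Prob_g$ denote the frog model with initial laws whose generating functions satisfy $f\le g$ on $[0,1]$. Then $\Prob_f(H_n<t)\ge\Prob_g(H_n<t)$ for all $n\ge1$ and $t>0$.
\end{lemma}

\subsection{Proofs of the auxiliary results}

\subsubsection{Proof of Lemma \ref{lem:exit}}

Let $p_t(x,y)$ be the transition function of the walk killed on leaving $D$. It is symmetric. Define
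\[
u_t(x):=\sum_{y\in D}p_t(x,y),\qquad q_t(x):=\frac1K\sum_{y\in D}\kappa(y)p_t(y,x),\qquad a(t):=\sum_{x\in D}q_t(x).
\]
So $q_t$ is the sub-probability law of the extra walk, $a(t)$ is its survival probability, and $-a'$ is the density of its exit time. The exit time of a walk started at $x$ has density $\sum_yp_t(x,y)\kappa(y)$. By the symmetry of $p_t$, this says that
\begin{equation}\label{eq:key}
\partial_tu_t(x)=-Kq_t(x).
\end{equation}

The remaining walks form a Poisson process on path space, and we call them the Poisson walks. By \eqref{eq:key}, their exit times have intensity $\lambda Ka(t)\dd t$. Set
\[
\Lambda(t):=\lambda K\int_0^ta(t')\dd t'=\lambda\sum_{x\in D}(1-u_t(x)).
\]
The Poisson walks that have not left by time $t$ are independent of those that have. At time $t$ they form a Poisson configuration with intensity $\lambda\sum_yp_t(y,x)=\lambda u_t(x)$.

Let $z:D\to[0,1]$ equal $1$ outside a finite set, and write $z^\omega:=\prod_xz(x)^{\omega(x)}$. These functionals determine a finite measure on configurations. The expectation of $z^\omega$ for the Poisson walks at time $t$, on the event that none of them has left, is
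\[
F(t):=\exp\Bigl(-\Lambda(t)-\lambda\sum_{x\in D}(1-z(x))u_t(x)\Bigr).
\]
The corresponding expectation for the extra walk is $b(t):=\sum_xz(x)q_t(x)$. From \eqref{eq:key} we get
\begin{equation}\label{eq:Fprime}
F'(t)=F(t)\Bigl(-\lambda Ka(t)+\lambda K\sum_{x\in D}(1-z(x))q_t(x)\Bigr)=-\lambda Kb(t)F(t).
\end{equation}
Moreover, $F(0)=\int z^\omega\dd\pi_D$ and $a(0)=1$. By recurrence, $u_t(x)\to0$ for each $x$ as $t\to\infty$. Hence $a(\infty)=0$ and $F(\infty)=\e^{-\lambda|D|}=\pi_D(\{0\})$.

By independence, $\E[z^{\omega_t};U>t]=b(t)F(t)$. So \eqref{eq:Fprime} gives
\[
\E\Bigl[\int_0^Uz^{\omega_t}\dd t\Bigr]=\frac{F(0)-F(\infty)}{\lambda K},
\]
which proves (b).

For (a) we distinguish whether the extra walk or a Poisson walk leaves first. Almost surely no two walks jump at the same time. Applying the Mecke formula \cite[Theorem 4.1]{LP} in the second case and then using \eqref{eq:Fprime}, we find
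\begin{equation}\label{eq:total}
\E[z^{\hat\omega}]=\int_0^\infty\Bigl(-a'(t)F(t)+\lambda Ka(t)b(t)F(t)\Bigr)\dd t=-\int_0^\infty(aF)'(t)\dd t=F(0).
\end{equation}
Thus $\hat\omega$ has law $\pi_D$.

Now let $D$ be finite. Exits through the outer edge at an endpoint $y$ have density $q_t(y)/2$ for the extra walk and intensity $\lambda u_t(y)/2$ for the Poisson walks. Both $q_t$ and $u_t$ are invariant under the reflection of $D$. So each side contributes exactly half of each term of the first integrand in \eqref{eq:total}, whatever $z$ is. The side is therefore uniform and independent of $\hat\omega$. \qed

\subsubsection{Proof of Lemma \ref{lem:discrete}}

Consider configurations of walks on $\{0,-2,-4,\dots\}$. A \emph{round} begins with one step of all walks. Let $J$ be the number of walks that step from $0$ to $1$.
\begin{itemize}
\item If $J\ge1$, the round is a success and ends. We record the configuration shifted by $-1$.
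\item If $J=0$, the round is a failure. All walks are then on odd negative sites, and the round ends after a second step, in which none of them can reach $1$. We record the configuration without a shift.
\end{itemize}
Let $Q_+$ and $Q_0$ be the sub-Markov kernels that give the recorded configuration in the two cases. Let $W$ be the kernel that adds an independent $\Poi(\lambda)$ number of walks at $0$. The initially active frogs of the stationary front have law $\nu W$. If $R$ is the number of rounds up to and including the first success, then $H^*_1=2R-1$, and $\xi^*_1$ is the configuration recorded in round $R$.

Let $\pi$ be the product measure with $\Poi(2\lambda)$ walks on each of $0,-2,-4,\dots$. Let $\nu_0$ be the same measure with the site $0$ emptied, and put $\alpha:=\e^{-\lambda}$. Start a round from $\pi$. By Poisson splitting, the numbers of walks that step left and right from the various sites are independent $\Poi(\lambda)$ variables. Hence $J\sim\Poi(\lambda)$, and independently of $J$ the sites $-1,-3,\dots$ receive independent $\Poi(2\lambda)$ numbers of walks. After a second step of the latter walks, the site $0$ holds $\Poi(\lambda)$ walks and the sites $-2,-4,\dots$ hold $\Poi(2\lambda)$ walks, all independently. This shows that
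\[
\pi Q_+=(1-\alpha)\nu\qquad\text{and}\qquad\pi Q_0=\alpha\,\nu_0W.
\]
Under $(1-\alpha)\nu+\alpha\nu_0$ the number of walks at $0$ is $\Poi(\lambda)$, independently of the other sites. Applying $W$ to this measure gives $\pi$. Consequently
\begin{equation}\label{eq:telescope}
(1-\alpha)\,\nu W=\pi-\pi Q_0.
\end{equation}

Write $|\cdot|$ for total mass. We have $|\pi Q_0^j|\to0$, because $\pi$ is almost surely nonempty and the walks are recurrent. By \eqref{eq:telescope} the following sums telescope:
\[
\Prob(\xi^*_1\in\cdot)=\sum_{j\ge0}\nu WQ_0^jQ_+=\frac{\pi Q_+}{1-\alpha}=\nu,\qquad
\E[R]=\sum_{j\ge0}|\nu WQ_0^j|=\frac1{1-\alpha}.
\]
Hence $\E[H^*_1]=2/(1-\alpha)-1=(1+\alpha)/(1-\alpha)=\coth(\lambda/2)$. \qed

\subsubsection{Proof of Lemma \ref{lem:bounded}}

By \eqref{eq:raise} we may assume that both inputs have the same level $m$. Choose $C$ with $H^s_n\le Cn$ for all $n\ge m$. The set $Y:=\{y\ge m:s_y\le Cy\}$ is finite. Given $n$, choose $y$ with $H^s_n=s_y+T(y,n)$. Then $T(y,n)<\infty$, and $H^s_n\le H^s_y+T(y,n)$ implies $s_y\le H^s_y\le Cy$. So $y\in Y$, and
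\[
H^{s'}_n\le s'_y+T(y,n)\le H^s_n+\max_{y'\in Y}s'_{y'}.
\]
In particular, $\limsup_nH^{s'}_n/n<\infty$. We can thus exchange $s$ and $s'$ to obtain the opposite bound. \qed

\subsubsection{Proof of Proposition \ref{prop:allinputs}}

In continuous time, the initially active frogs of the stationary front form a sample of $\pi_{\Z_-}$ with one extra frog at $0$. Apply Lemma \ref{lem:exit} with $D=\Z_-$. At time $H^*_1$ one frog is at $1$, and the other frogs born to the left of $1$ have law $\pi_{\Z_-}$. So $\xi^*_1$ has law $\nu$, and $\E[H^*_1]=2/\lambda$. Together with Lemma \ref{lem:discrete}, this shows in both settings that $\xi^*_1\sim\nu$ and $\E[H^*_1]=1/v(\lambda)$. Stationarity now follows from the restart property.

By Birkhoff's theorem, $H^*_n/n$ converges almost surely to a finite random variable $Z$ with $\E[Z]=1/v(\lambda)$. By Lemma \ref{lem:bounded}, almost surely $H^s_n/n\to Z$ for every input $s$.

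Take the input $s_y=y^2$ at level $m$. Then $H^s$ depends only on the frogs born at sites $x\ge m$ and on their walks. As $m$ is arbitrary, $Z$ agrees almost surely with a tail variable of a family of independent random elements indexed by the sites. By Kolmogorov's zero--one law $Z$ is constant, so $Z=1/v(\lambda)$. \qed

\subsubsection{Proof of Lemma \ref{lem:cut}}

Fix $c$, and let $E_x$ be the event that $x$ is a $c$-cut site. For $k\ge0$, let $\varepsilon_k$ be the probability that a walk started at $-k$ visits some $j\ge1$ by time $Lj+c$. Choose $\vartheta>0$ with $L(\cosh\vartheta-1)\le\vartheta/2$. Summing \eqref{eq:doob} over $j$ gives $\varepsilon_k\le C\e^{-\vartheta k}$ for a constant $C$.

The first $l$ steps of the walk all go to the left with probability $2^{-l}$. Hence $1-\varepsilon_k\ge2^{-l}(1-\varepsilon_{k+l})$, which is positive for large $l$. So $\varepsilon_k<1$ for every $k$. Since $\nu$ has bounded means, it follows that
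\[
g(\xi):=\prod_{k\ge0}(1-\varepsilon_k)^{\xi(-k)}>0\qquad\text{for $\nu$-almost every }\xi.
\]
Condition (i) in Definition \ref{def:cut} involves only frogs born at or to the right of $x$, and condition (ii) involves only the other frogs. The restart property therefore gives
\begin{equation}\label{eq:cutpos}
\Prob(E_x\mid\mathcal G_x)=\delta\,g(\xi^*_x)>0\qquad\text{almost surely}.
\end{equation}

Let $A$ be the event that only finitely many $E_x$ occur. For each $x$ it is determined by the evolution after time $H^*_x$, and in the same way for all $x$. By the restart property there is one function $\varphi$ with $\Prob(A\mid\mathcal G_x)=\varphi(\xi^*_x)$ for all $x$, and the joint law of $(\xi^*_x,\mathbf 1_A)$ does not depend on $x$. Since $H^*_x\to\infty$, the $\sigma$-fields $\mathcal G_x$ together generate the whole evolution. So martingale convergence gives $\E|\varphi(\xi^*_x)-\mathbf 1_A|\to0$. This expectation does not depend on $x$, and hence it vanishes. Thus $A\in\mathcal G_1$ up to a null set.

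The sequence $(\mathbf 1_{E_x})_{x\ge1}$ is stationary, so $\Prob(E_1\cap A)=0$ by Poincar\'e's recurrence theorem. With \eqref{eq:cutpos} we obtain $\E[\mathbf 1_A\,\delta g(\xi^*_1)]=0$, and therefore $\Prob(A)=0$. \qed

\subsubsection{Proof of Lemma \ref{lem:pgf}}

Let $H_n^{(l)}$ be the infimum in \eqref{eq:chains} over chains inside $[-l,l]$. The events $\{H^{(l)}_n<t\}$ increase to $\{H_n<t\}$, so it suffices to prove the inequality for $H^{(l)}_n$. We change the law at the finitely many sites of $[-l,l]$ one at a time.

Fix a site $x$, and condition on the frogs born elsewhere, on the additional frog, and on their walks. A chain of distinct sites uses at most one frog born at $x$. So there is a set $B$ of paths, determined by the conditioning, for which one of two cases holds. Either $H^{(l)}_n<t$ regardless of the $\eta(x)$ frogs at $x$, or $H^{(l)}_n<t$ holds exactly when one of their walks belongs to $B$.

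Let $q$ be the probability that a single walk does not belong to $B$. In the first case the conditional probability of $\{H^{(l)}_n\ge t\}$ is $0$ for both laws. In the second case it is $f(q)$ for one law and $g(q)\ge f(q)$ for the other. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:speed}}

The sequence $\sigma$ in \eqref{eq:rec} is an input and $H=H^\sigma$. So $H_n/n\to1/v(\lambda)$ almost surely by Proposition \ref{prop:allinputs}. In particular, $r_t$ is finite and tends to infinity. Dividing $H_{r_t}\le t<H_{r_t+1}$ by $r_t$ gives $r_t/t\to v(\lambda)$. \qed

\subsection{Proof of Theorem \ref{thm:law}}

We compare the original model with the stationary front. By Lemma \ref{lem:bounded} there is a random $c\in\N$ with $|H_n-H^*_n|\le c/2$ for all $n\ge1$. Since $\sigma_n/n\to\infty$, we have $\sigma_n>H_n$ for all large $n$. By Lemma \ref{lem:cut} we can choose a $c$-cut site $x$ such that $\sigma_n>H_n$ for all $n>x$.

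Let $n>x$. In the stationary front, every frog born to the left of $x$ reaches $n$ strictly after the time
\[
H^*_x+L(n-x)+c\ge H^*_x+T(x,n)\ge H^*_n.
\]
In the original model we have, for $1\le y<x$,
\[
H_y+\tau(y,n)\ge H^*_y+\tau(y,n)-\frac c2>H^*_x+L(n-x)+\frac c2\ge H_x+T(x,n)\ge H_n.
\]
So in both models the minimum in \eqref{eq:recinput} is attained at a site of $[x,n)$. By induction on $n$,
\[
H_n-H_x=T(x,n)=H^*_n-H^*_x\qquad\text{for all }n\ge x.
\]
Consequently, a frog born in $[x,n)$ has been awake for the same time in both models when the front arrives at $n$. It is therefore at the same position.

Now fix $k$. In each model, the first visits of the frogs born to the left of $x$ form an input at level $x$, by \eqref{eq:raise}. The hitting times grow only linearly. Hence, for all large $n$, none of these frogs has visited $n-k$ when the front arrives at $n$. So almost surely $\xi_n$ and $\xi^*_n$ agree on $[-k,0]$ for all large $n$. The probability that they disagree tends to $0$, and $\xi^*_n$ has law $\nu$. \qed

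\subsection{Proof of Theorem \ref{thm:finite}}

Statement (a) holds for $k=1$, since the origin starts with $1+\Poi(\lambda)$ frogs. Suppose that it holds for $k$, and label the visited sites at time $\theta_k$ by $1,\dots,k$. By the strong Markov property, the evolution until time $\theta_{k+1}$ is that of Lemma \ref{lem:exit} with $D=\{1,\dots,k\}$ and $K=1$.

At time $\theta_{k+1}$, therefore, one frog has left through a uniformly chosen side, and the others have law $\pi_k$ independently of that side. The new site holds an independent $\Poi(\lambda)$ number of sleeping frogs. Given the side, the frogs other than the arriving one thus have law $\pi_{k+1}$, and the arriving frog is at the endpoint on that side. This is (a) for $k+1$.

Part (b) of Lemma \ref{lem:exit} now gives (b), as well as
\[
\E[\theta_{k+1}-\theta_k]=\frac{1-\e^{-\lambda k}}{\lambda}.
\]
Summing over $k$ gives the formula in (c). On the cycle of length $n$, as long as $k\le n-1$ vertices have been visited, they form a path of $k$ vertices and both outer edges lead to unvisited vertices. The same induction applies until the last vertex is reached. \qed

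\begin{remark}
Apart from the statement on the side of the exit, the proof of Lemma \ref{lem:exit} uses only that $p_t$ is symmetric and that every walk eventually leaves $D$. Suppose the frogs live on $\N_0$ and cross the edge $\{k-1,k\}$ at rate $c_k>0$ in each direction. The induction above, with $D=\{0,\dots,k-1\}$ and $K=c_k$, gives
\[
\E[H_n]=\frac1\lambda\sum_{k=1}^n\frac{1-\e^{-\lambda k}}{c_k}.
\]
Up to the factors $1-\e^{-\lambda k}$, the mean passage time is the electrical resistance divided by the density.
\end{remark}

\subsection{Proof of Theorem \ref{thm:general} and Corollary \ref{cor:bernoulli}}

Write $\Prob_\lambda$ for the model with $\Poi(\lambda)$ frogs. For (a) we may assume $\varepsilon<v(\lambda)$, and we put $n=\lceil(v(\lambda)-\varepsilon)t\rceil$. By Lemma \ref{lem:pgf} and Theorem \ref{thm:speed},
\[
\Prob_f(r_t\ge n)\ge\Prob_f(H_n<t)\ge\Prob_\lambda(H_n<t)\to1.
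\]
For (b), put $n=\lceil(v(\lambda)+\varepsilon)t\rceil$. Then
\[
\Prob_f(r_t\ge n)\le\Prob_f(H_n<t+1)\le\Prob_\lambda(H_n<t+1)\to0.
\]
With $p=\Prob(\eta(0)\ge1)$ we have $f(z)\le1-p+pz\le\e^{p(z-1)}$. If $m<1$, the convexity of $f$ and Bernoulli's inequality give $f(z)\ge1-m(1-z)\ge(1-m)^{1-z}$. This proves the theorem.

For the corollary we use \cite[Theorem 1.1]{AMPR}. It implies that in discrete time, with a Bernoulli configuration and one frog at the origin, $H_n/n$ converges almost surely to a finite constant $\mu_p$. Lemmas \ref{lem:slow} and \ref{lem:bounded} do not use the Poisson law, so a second frog at the origin does not change this limit. Theorem \ref{thm:general} yields
\[
\tanh\frac p2\le\frac1{\mu_p}\le\tanh\frac{-\log(1-p)}2=\frac p{2-p}.
\]
The claim follows from $\coth x\le1/x+x/3$ for $x>0$. \qed

\subsection{Proof of Theorem \ref{thm:exclusion}}

Let $\beta_\rho$ be the Bernoulli($\rho$) product measure on $\{0,1\}^{\Z_-}$. We use the generator $\mathcal L=\mathcal L_0+\mathcal B$ from Section \ref{sec:construction}. The measure $\beta_\rho$ is invariant for symmetric exclusion on $\Z_-$, so $\int\mathcal L_0h\dd\beta_\rho=0$ for every $h$ in the common domain of $\mathcal L_0$ and $\mathcal L$.

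If $\omega$ has law $\beta_\rho(\,\cdot\mid\omega(0)=1)$ and $i$ is an independent Bernoulli($\rho$) variable, then $\Phi_i\omega$ has the same law as $\omega$. Hence $\int\mathcal Bh\dd\beta_\rho=0$, and $\beta_\rho$ is invariant for the process seen from the front. It gives no mass to the empty configuration. So \cite[Theorem 2]{JMR} and dominated convergence show that $\mu_\infty=\beta_\rho$.

Start the process from $\beta_\rho$. The front advances at rate $\omega_t(0)$, and therefore
\[
\E[r_t]=\int_0^t\E[\omega_s(0)]\dd s=\rho t.
\]
By recurrence, the front site is occupied at some finite time. From then on \cite[Theorem 1]{JMR} applies, so $r_t/t\to v$ almost surely. Since $r_t$ is dominated by a Poisson variable with mean $t$, the family $(r_t/t)_{t\ge1}$ is bounded in $L^2$. Thus $v=\rho$. Finally, $p_t$ is the number of $Y$ particles initially in $[1,r_t]$, and the strong law of large numbers gives $w=\rho v=\rho^2$. \qed

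\section{Construction of the infinite systems}\label{sec:construction}

\subsection{The stationary front}

Given $\xi^*_0$ and $\eta(0)$, the initially active frogs follow countably many independent walks. By Lemma \ref{lem:slow} and recurrence, their first visits $\sigma^*_y$ form an input. We define $H^*$ by \eqref{eq:recinput} with $s=\sigma^*$. At time $t\ge H^*_x$, a frog born at $x\ge1$ is placed at the position of its walk at time $t-H^*_x$.

To verify the restart property, note that $H^*_1=\sigma^*_1$ is a finite stopping time for the walks of the initially active frogs. Jointly, the displacements of these walks form a right-continuous process with stationary independent increments in the product space $\Z^{\N}$. Such a process has the strong Markov property. So, given $\mathcal G_1$, these frogs continue as independent walks. The frogs born at sites $x\ge1$ and their walks are independent of all this and keep their original law.

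For $n\ge2$, the quantity
\[
\min\{\sigma^*_n,\ H^*_1+\tau(1,n)\}-H^*_1
\]
is the time that the frogs of $\xi^*_1$ and the $\eta(1)$ frogs at $1$ need to visit $n$. By \eqref{eq:recinput} and \eqref{eq:raise}, the times $(H^*_{1+n}-H^*_1)_{n\ge1}$ are therefore the hitting times of the same construction, shifted by one site and started from $\xi^*_1$. This is the restart property for $x=1$, and induction gives it for all $x$.

\subsection{The exclusion process seen from the front}

Let $\mathcal L_0$ be the generator of symmetric exclusion on $\Z_-$, which exchanges the values at $x-1$ and $x$ at rate $1$ for each $x\le0$. It generates a Feller semigroup on $C(\{0,1\}^{\Z_-})$, and the Bernoulli product measures are invariant for it; see \cite[Chapters I and VIII]{Lig}.

For $i\in\{0,1\}$, define the configuration $\Phi_i\omega$ by
\[
\Phi_i\omega(0)=1,\qquad\Phi_i\omega(-1)=i,\qquad\Phi_i\omega(x)=\omega(x+1)\quad\text{for }x\le-2.
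\]
This is the configuration seen from the front after it advances onto a site that held $i$ particles of type $Y$. The advances are described by
\[
\mathcal Bh(\omega):=\omega(0)\bigl(\rho\,h(\Phi_1\omega)+(1-\rho)\,h(\Phi_0\omega)-h(\omega)\bigr).
\]
The operator $\mathcal B$ is a bounded jump generator on $C(\{0,1\}^{\Z_-})$. Hence $\mathcal L:=\mathcal L_0+\mathcal B$ generates a Feller process and has the same domain as $\mathcal L_0$. This is the process $(\omega_t)_{t\ge0}$ of the $X$ particles seen from the front, and $r_t$ counts its advances.

\begin{thebibliography}{99}

\bibitem{AMP} O.~S.~M. Alves, F.~P. Machado and S.~Yu. Popov. The shape theorem for the frog model. \emph{Ann. Appl. Probab.} 12 (2002), 533--546.

\bibitem{AMPR} O.~S.~M. Alves, F.~P. Machado, S.~Yu. Popov and K. Ravishankar. The shape theorem for the frog model with random initial configuration. \emph{Markov Process. Related Fields} 7 (2001), 525--539.

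\bibitem{bA} D. ben-Avraham. Fisher waves in the diffusion-limited coalescence process $A+A\rightleftharpoons A$. \emph{Phys. Lett. A} 247 (1998), 53--58.

\bibitem{BR10} J. B\'erard and A.~F. Ram\'irez. Large deviations of the front in a one-dimensional model of $X+Y\to2X$. \emph{Ann. Probab.} 38 (2010), 955--1018.

\bibitem{BR16} J. B\'erard and A.~F. Ram\'irez. Fluctuations of the front in a one-dimensional model for the spread of an infection. \emph{Ann. Probab.} 44 (2016), 2770--2816.

\bibitem{CKN1} V.~H. Can, N. Kubota and S. Nakajima. Upper tail large deviation for the one-dimensional frog model. arXiv:2312.02745.

\bibitem{CKN2} V.~H. Can, N. Kubota and S. Nakajima. Lipschitz-type estimate for the frog model with Bernoulli initial configuration. arXiv:2403.18665.

\bibitem{CQR} F. Comets, J. Quastel and A.~F. Ram\'irez. Fluctuations of the front in a one dimensional model of $X+Y\to2X$. \emph{Trans. Amer. Math. Soc.} 361 (2009), 6165--6189.

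\bibitem{FP} S. Franck and C. Pokalyuk. A spatial host-parasite model with host immunity: Survival and linear spread of parasites on $\Z$. arXiv:2502.08475.

\bibitem{FK} R. Fukushima and N. Kubota. Rate of divergence of time constant for frog model with vanishing initial density. arXiv:2602.07763.

\bibitem{JMR} M. Jara, G. Moreno and A.~F. Ram\'irez. Front propagation in an exclusion one-dimensional reactive dynamics. \emph{Markov Process. Related Fields} 14 (2008), 185--206; arXiv:math/0703173.

\bibitem{JJ} T. Johnson and M. Junge. Stochastic orders and the frog model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 1013--1030.

\bibitem{Kac} M. Kac. On the notion of recurrence in discrete stochastic processes. \emph{Bull. Amer. Math. Soc.} 53 (1947), 1002--1010.

\bibitem{KT} N. Kumar and G. Tripathy. Velocity of front propagation in the epidemic model $A+B\to2A$. \emph{Eur. Phys. J. B} 78 (2010); arXiv:cond-mat/0607268.

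\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Lig} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{MSKB} J. Mai, I.~M. Sokolov, V.~N. Kuzovkov and A. Blumen. Front form and velocity in a one-dimensional autocatalytic $A+B\to2A$ reaction. \emph{Phys. Rev. E} 56 (1997), 4130.

\bibitem{RS} A.~F. Ram\'irez and V. Sidoravicius. Asymptotic behavior of a stochastic combustion growth process. \emph{J. Eur. Math. Soc.} 6 (2004), 293--334.

\bibitem{TW} A. Telcs and N.~C. Wormald. Branching and tree indexed random walks on fractals. \emph{J. Appl. Probab.} 36 (1999), 999--1011.

\bibitem{WSS} C. Warren, E. Somfai and L.~M. Sander. Velocity of front propagation in 1-dimensional autocatalytic reactions. \emph{Braz. J. Phys.} 30 (2000).

\end{thebibliography}

\end{document}
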